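\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\Mis}{\mathcal{M}}
\newcommand{\Flt}{\mathcal{F}}

\title{Small Memory Robust Simulation over Oblivious Noisy Channels\\ without Potential Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Liang, Polychroniadou and Shi showed that a protocol between one leader and $m$ other parties can be simulated over oblivious channels of error rate $\eps$ with communication overhead $1+O(m^{2.5}\sqrt{\log m}\cdot\sqrt{\eps})$, while each party stores only logarithmically many states and hashes. Their proof uses meeting points and a potential function, with a long case analysis that must account for meeting points a party has forgotten.

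We give a short proof of their theorem using a different simulation. Checkpoints are indexed by the common clock, so all parties always keep the same indices. Rollbacks are decided by a vote on dyadic time windows, and the leader arranges that no vote is close unless its window is heavily corrupted. Two applications of an elementary covering lemma then replace the potential function. The proof also lowers the overhead to $1+O(\sqrt{m\eps})$ and allows a wider range of failure probabilities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A robust simulation runs an interactive protocol $\Pi$ over channels that flip an $\eps$ fraction of the bits. For two parties and oblivious corruptions, Haeupler~\cite{Hae14} achieved communication overhead $1+O(\sqrt{\eps})$ with parties that store their entire transcripts. Chan, Liang, Polychroniadou and Shi~\cite{CLPS19} obtained the same overhead with small memory. They also extended it to \emph{client-server} protocols, in which Alice talks to $m$ Bobs who have no channels among themselves.

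The difficulty in their proof lies in backtracking. Parties at different positions of $\Pi$ must find a common point to return to, and some of them may have discarded that point. The analysis in~\cite{CLPS19} follows a potential function of seven quantities through every combination of moves by the parties. This paper makes two contributions.

\begin{itemize}
\item We reprove the main theorem of~\cite{CLPS19} with a simulation in which nobody searches for a meeting point and no checkpoint is ever missing. The entire analysis of backtracking is the deterministic counting argument of Section~\ref{sec:count}. The only outside result we use without proof is the existence of Justesen codes.

\item The same proof improves the dependence of the overhead on $m$ from $m^{2.5}\sqrt{\log m}$ to $\sqrt m$. Improving this dependence was left as future work in~\cite{CLPS19}.
\end{itemize}

\begin{theorem}[Main Result]
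\label{th:main}
There is an absolute constant $\eps_0>0$ with the following property. Let $\Pi$ be a protocol of $n\ge2$ rounds between Alice and $m\le n$ Bobs, and let
\[
0<m\eps\le\eps_0,\qquad 2^{-m\eps n}\le\delta\le\tfrac1n .
\]
Given $n,m,\eps,\delta$ and oracle access to its own part of $\Pi$, each party can run its part of a protocol $\Pi'$ that needs no pre-shared randomness and has these guarantees.
\begin{enumerate}
\item If every channel has oblivious error rate $\eps$, then $\Pi'$ correctly simulates $\Pi$ with probability at least $1-\delta$.
\item Each channel carries at most $(1+O(\sqrt{m\eps}))\cdot n$ bits.
\item A party $X$ that has $\kappa$ channels and uses $M_X$ bits of memory in $\Pi$ uses $O(\kappa\log\frac1\delta\log n)+O(\log n)\cdot M_X$ bits in $\Pi'$.
\end{enumerate}
\end{theorem}

\begin{remark}[Recovering the Original Statement]
Theorem~1.1 of~\cite{CLPS19} has the same first and third conclusions and a weaker second one. It assumes $m\le\min\{n^{0.25},O(1/\eps)^{0.199}\}$ and $\exp(-\Theta(n^{0.249}\eps))\le\delta\le1/n$. The constant in $O(1/\eps)$ is a sufficiently small $\eps_1$; this is how the overhead is kept below $2$ there. Hence $m\eps\le m^{1/0.199}\eps\le\eps_1\le\eps_0$. If $\eps n<1$, then no bit of $\Pi$ can be flipped, and $\Pi'=\Pi$ works. Otherwise $n\ge1/\eps_1$ is large enough that $\exp(-\Theta(n^{0.249}\eps))\ge2^{-m\eps n}$, and Theorem~\ref{th:main} applies.
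\end{remark}

\noindent\textbf{Paper Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:overview} explains the ideas. Sections~\ref{sec:data} and~\ref{sec:algo} describe the simulation and bound its overhead and memory. Section~\ref{sec:correct} derives correctness from three inequalities, which are proved in Section~\ref{sec:tech}. Section~\ref{sec:random} supplies two standard subroutines.

\subsection{Related Work}

\noindent\emph{Interactive Coding.}
Rewinding after a detected error goes back to Schulman~\cite{Sch92}. For random noise, his scheme and those of Kol and Raz~\cite{KR13} and Ben-Yishai et al.~\cite{BKOS19} check and rewind on a hierarchy of blocks. Our windows are a hierarchy of this kind. From Haeupler~\cite{Hae14} we take short epochs with checksums of constant length, hashing with small-bias randomness, and the principle that a long rollback should require proportionally many votes.

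\medskip
\noindent\emph{Small Memory Usage.}
Geometrically spaced checkpoints appear in a manuscript of Haeupler and Resch~\cite{HR18}, since retracted. Chan et al.~\cite{CLPS19} observed that a checkpoint should also carry a hash of the transcript leading to it. For two parties and \emph{adaptive} corruptions, Efremenko et al.~\cite{EHKKRS23} achieved rate $1-O(\sqrt[3]{\eps\log(1/\eps)})$ by concatenating two interactive coding schemes. Fathollahi et al.~\cite{FHRW24} improved the rate to $1-O(\sqrt{\eps\log\log(1/\eps)})$. Their proof combines a potential function with a separate global analysis of ``sneaky attacks''. Neither of these two theorems implies that of~\cite{CLPS19}, and we do not treat adaptive corruptions.

Our hashing is a version of the hash chaining in these papers. In particular, we follow~\cite{FHRW24} in refreshing the seed periodically and in comparing the seed and its time along with the hash. What we believe to be new is the signalling rule of Section~\ref{sec:algo} and its analysis by covering.

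\section{Preliminaries}
\label{sec:prelim}

We use the model of~\cite{CLPS19}. Logarithms are to base $2$, and intervals are sets of integers.

\medskip
\noindent\textbf{Protocols.}
In each round of $\Pi$, one bit crosses each of the $m$ channels, so communication per channel is measured in rounds. A party's internal state determines on which channels it speaks and what it sends. The state and the bits of the round determine the next state. Thus inputs, and coins if $\Pi$ is randomized, are fixed at the outset; our guarantees hold for every such choice. After round $n$, we extend $\Pi$ by letting Alice send zeroes.

\medskip
\noindent\textbf{Oblivious Noise.}
The simulation has a fixed number $n'$ of rounds. Before it begins, the adversary selects on each channel at most $\eps n'$ rounds in which the bit is flipped. After an error, the ends of a channel may disagree about who speaks. We use the speak-or-listen convention~\cite{GHS14,Hae14}: a party that speaks hears nothing, and if both ends listen, they hear bits chosen by the adversary at no cost. Being oblivious, the adversary also chooses these bits in advance. We fix all its choices, so probabilities are over the coins that the simulation itself tosses.

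\begin{definition}[Robust Simulation~\cite{CLPS19}]
Each party maintains a pair $(j,\xi)$, consisting of a round number and a state of $\Pi$. After every round of $\Pi'$ with $1\le j\le n$, the state $\xi$ is written to cell $j$ of an imaginary write-only tape. The simulation is \emph{correct} if, at the end, every tape lists its owner's states in the noiseless execution of $\Pi$.
\end{definition}

A party's \emph{transcript} on a channel lists the bit it sent or heard in each simulated round.

\begin{lemma}[Equal Transcripts Are Correct]
\label{lem:equal}
Suppose each party has followed $\Pi$ for $j$ rounds from its initial state, and the two transcripts of every channel are equal. Then all states reached are those of the noiseless execution.
\end{lemma}

\begin{proof}
Use induction on $j$. If all states are correct before a round, then each channel has exactly one speaker, who records the correct bit. The listener records the same bit, so the next states are correct.
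\end{proof}

\section{Overview of Our Approach}
\label{sec:overview}

\noindent\textbf{Checkpoints Indexed by Time.}
A meeting point in~\cite{Hae14,CLPS19} is a position in $\Pi$, and the parties may disagree about their positions. They never disagree about the time. Our rollbacks therefore have the form ``undo everything you simulated after time $p$''. If all parties obey such an instruction, it creates no disagreement, and it removes all disagreement about what was simulated after time $p$. The checkpoints to be stored depend on the clock alone.

\medskip
\noindent\textbf{Votes That Are Never Close.}
In each epoch Alice compares checksums, and she raises an alarm on a mismatch. Many alarms in a window of length $L$ should cause a rollback of length $\Theta(L)$. She cannot simply forward the alarms and let everyone apply a threshold, because a single flip could then split the parties when the count is near the threshold. Instead, she fills the next window with the signals $1\cdots1\,2\cdots2$. As a result, every dyadic window is either filled with one nonzero signal or contains each of them at most half of the time. With a threshold of $3/4$, splitting the parties requires corrupting a quarter of the window.

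\medskip
\noindent\textbf{Covering in Place of a Potential.}
A disagreement reaches age $d$ only if a nearby window of length $\Omega(d)$ is dense in corruptions or missed mismatches. Likewise, an epoch is undone only if it is near a window that is dense in corruptions or disagreements. Maximal dyadic windows are disjoint, so each of these two steps loses only a constant factor.

\section{Data Structure for Transcripts and Checkpoints}
\label{sec:data}

\noindent\textbf{Notation.}
The simulation has $R$ \emph{epochs}, each of which simulates $r$ rounds of $\Pi$. The epochs are grouped into \emph{phases} of $\lambda$ consecutive epochs. We set
\[
\lambda=\lceil\log\tfrac1\delta\rceil,\qquad r=\lceil(m\eps)^{-1/2}\rceil,\qquad c=1033,\qquad h=c\lambda,
\]
and let $R$ be the least multiple of $\lambda$ with $R\ge n/r+3\cdot10^5\,m\eps n$. We have not optimized the constants. For small $\eps_0$, the hypotheses of Theorem~\ref{th:main} give
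\[
1\le m\eps n,\qquad \lambda\le2m\eps n,\qquad m,r,R\le n\le2^\lambda .
\]

\noindent\textbf{Logs.}
In each phase, every party holds a \emph{seed} $s\in\{0,1\}^{4h}$. Each end of each channel has a \emph{log}, which is a stack of records. In epoch $t$ the party pushes the record $(t,s,\sigma)$, where $\sigma\in\{0,1\}^r$ is its transcript of that epoch on that channel. We call $t$ the \emph{stamp} of the record. To \emph{roll back to time $p$} is to delete all records with stamps above $p$ from all of one's logs, and to return to the state of $\Pi$ reached along the remaining records.

Alice's $m$ logs thus always have the same stamps. Also, as long as a record stays in a log, nothing beneath it changes. Logs are not stored; a party keeps only hashes of them.

\subsection{Hashing the Logs}

We hash vectors of $w=6h+\lambda(r+1)$ bits. The following standard tools are derived in Section~\ref{sec:random}.

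\begin{lemma}[Hash Matrices]
\label{lem:matrix}
Each seed $s$ defines an $h\times w$ matrix $A_s$ over $\F_2$, any entry of which can be computed with $O(\lambda)$ bits of memory, such that the following holds. For any distinct rows $i_1,\dots,i_g$ and any nonzero $y_1,\dots,y_g\in\F_2^w$, a uniformly random $s$ satisfies
\[
\Pr\big[(A_sy_k)_{i_k}=0\text{ for all }k\big]\le2^{1-g}.
\]
\end{lemma}

\begin{lemma}[Sending a Seed]
\label{lem:code}
A seed can be encoded in $O(\lambda)$ bits so that it is decoded correctly after at most $\lambda$ flips. Encoding and decoding take $O(\lambda)$ bits of memory.
\end{lemma}

\begin{definition}[Digest and Checksum]
Let $H_0=0^{6h}$. Consider a log onto which $(t,s,\sigma)$ has just been pushed. Let $p$ be its largest stamp from an earlier phase, or $0$ if there is none. For $k\in[1,\lambda]$, let $x_k=(1,\sigma')$ if the log has a record of the $k$-th epoch of the current phase with transcript $\sigma'$, and let $x_k=0^{r+1}$ otherwise. Define
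\[
z_t=(H_p,x_1,\dots,x_\lambda)\in\F_2^w,\qquad H_t=(t,\;s,\;A_sz_t).
\]
The \emph{digest} $H_t$ is written with $6h$ bits. If $t$ is the $k$-th epoch of its phase, the \emph{checksum} of epoch $t$ is the $k$-th block of $c$ bits of $A_sz_t$.
\end{definition}

By induction, $H_t$ is a function of the log, so equal logs have equal checksums.

The digest can be computed as the bits of $\sigma$ arrive, using only the digest $H_q$ of the previous top record ($q=0$ if the log was empty). If $q$ is in the current phase, start from the last component of $H_q$. Otherwise start from $A_s(H_q,0,\dots,0)$. Then add the appropriate column of $A_s$ for each $1$ in $(1,\sigma)$. This takes $O(\lambda)$ bits of memory.

\subsection{Checkpoints}

\emph{Checkpoint $p$} consists of the pair $(j,\xi)$ and the $\kappa$ top digests that the party would have if it now rolled back to time $p$. After its push in epoch $t$, a party stores the checkpoints with indices in
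\[
P_t=\{0\}\cup\{p\in[1,t]:\ L\mid p\text{ and }t-p\le16L\text{ for some power of two }L\}.
\]
Each $L\le R$ contributes at most $17$ indices, so $|P_t|=O(\log n)$. Since $P_t\subseteq P_{t-1}\cup\{t\}$, a discarded checkpoint is never needed again. To roll back to a time $p\in P_t$, a party copies checkpoint $p$ over all its later checkpoints and resumes from it.

\section{Description of the Robust Simulation}
\label{sec:algo}

\noindent\textbf{Windows.}
A \emph{window} is an interval $(a,a+L]$, where $L\ge1$ is a power of two and $a\ge0$ is a multiple of $L$. If $a>0$, its \emph{predecessor} is $(a-L,a]$. Any two windows are disjoint or nested. A window of length at least $2$ is \emph{marked} if it has a predecessor, and Alice raised an alarm in at least half of the predecessor's epochs. She therefore knows whether a window is marked when it begins.

\medskip
\noindent\textbf{The Algorithm.}
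Before each phase, Alice draws a fresh uniform seed and sends its encoding (Lemma~\ref{lem:code}) to every Bob. Each Bob uses the seed he decodes. Epoch $t$ then has four stages.

\begin{enumerate}
\item \emph{Computation.} Every party simulates $r$ rounds of $\Pi$ from its current state, pushes the record of epoch $t$, and updates its digests and checkpoints.

\item \emph{Verification.} Every Bob sends his checksum. Alice raises an \emph{alarm} if, on some channel, what she receives differs from her own checksum for that channel.

\item \emph{Signal.} If no marked window contains $t$, the \emph{signal} is $0$. Otherwise it is $1$ or $2$, according to whether $t$ lies in the first or second half of the largest marked window containing $t$. Alice sends the signal to every Bob in two bits; the unused pattern is read as $0$.

\item \emph{Transition.} A window $W$ ending at $t$ \emph{fires} for a party if more than $3/4$ of the signals that the party sent or received during $W$ have the same nonzero value. For each such $W$, the party rolls back to time $\max\{0,t-16|W|\}$.
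\end{enumerate}

Since $|W|$ divides $t$, the target of each rollback belongs to $P_t$.

\begin{lemma}[Simulation Overhead]
\label{lem:overhead}
The simulation takes $n'\le(1+O(\sqrt{m\eps}))\,n\le2n$ rounds.
\end{lemma}

\begin{proof}
An epoch takes $r+c+2$ rounds, and seeds take $O(\lambda)$ rounds per $\lambda$ epochs. As $R\le n/r+O(m\eps n)$, we get
\[
n'\le R\,(r+O(1))\le n+O(n/r+m\eps nr)=(1+O(\sqrt{m\eps}))\,n .
\]
This is at most $2n$ when $\eps_0$ is small enough.
\end{proof}

\begin{lemma}[Memory Usage]
\label{lem:memory}
Party $X$ uses $O(\kappa\log\frac1\delta\log n)+O(\log n)\cdot M_X$ bits of memory.
\end{lemma}

\begin{proof}
There are $O(\log n)$ checkpoints of $M_X+O(\kappa\lambda)$ bits each. Seeds and hashing take $O(\kappa\lambda)$ bits. For each window length up to $R$, a party counts the signals $1$ and $2$ in the current window. Alice also counts the alarms in that window and remembers whether it is marked. These counters take $O(\log^2n)=O(\lambda\log n)$ bits in total.
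\end{proof}

\section{Correctness of Simulation}
\label{sec:correct}

We classify epochs as follows.
\begin{itemize}
\item An epoch is \emph{corrupted} if, on some channel, one of its rounds is flipped or the seed message of its phase suffers more than $\lambda$ flips.
\item It is \emph{inconsistent} if the two logs of some channel differ at its verification stage.
\item It is \emph{bad} if it is corrupted or inconsistent.
\item It is a \emph{miss} if it is inconsistent and not corrupted, but has no alarm.
\end{itemize}
Let $\Cor$, $\Bad$ and $\Mis$ be the sets of corrupted epochs, bad epochs and misses. Alarms occur only in bad epochs, because equal logs have equal checksums. A phase has $\lambda$ epochs, so $|\Cor|$ is at most the total number of flips. By Lemma~\ref{lem:overhead}, $|\Cor|\le2m\eps n$.

\begin{lemma}[Technical Lemma]
\label{lem:tech}
The first two statements below always hold, and the third holds with probability at least $1-\delta$.
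\begin{enumerate}
\item At the end, the two logs of every channel begin with at least $R-132|\Bad|$ common records.
\item $|\Bad|\le516\,(|\Cor|+|\Mis|)$.
\item $1032\,|\Mis|\le|\Bad|+\lambda+1$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec:tech}. The next lemma, with Lemmas~\ref{lem:overhead} and~\ref{lem:memory}, gives Theorem~\ref{th:main}.

\begin{lemma}[Correctness of Simulation]
The simulation is correct with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
The second and third statements give $|\Bad|\le516|\Cor|+(|\Bad|+\lambda+1)/2$. Hence
\[
|\Bad|\le1032|\Cor|+\lambda+1\le2067\,m\eps n .
\]
Since $132\cdot2067<3\cdot10^5$, the first statement yields at least $n/r$ common records on every channel. By Lemma~\ref{lem:equal}, the first $n$ states along each party's final logs are correct.

These are the states on its tape. Indeed, whenever its pair is $(j,\xi)$, cells $1,\dots,\min\{j,n\}$ hold the states along its current transcripts, because both simulating a round and rolling back preserve this property.
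\end{proof}

\section{Technical Proofs}
\label{sec:tech}

\subsection{Counting Deleted Records and Bad Epochs}
\label{sec:count}

For a set $S$ of epochs, call a window \emph{$S$-dense} if at least a quarter of its elements lie in $S$. Let $N_k(S)$ be the set of integers within distance $k|W|$ of some $S$-dense window $W$. Singletons are windows, so $S\subseteq N_k(S)$. The next lemma is a form of the dyadic Hardy--Littlewood maximal inequality.

\begin{lemma}[Covering]
\label{lem:cover}
$|N_k(S)|\le4(2k+1)|S|$.
\end{lemma}

\begin{proof}
It suffices to use the maximal $S$-dense windows in the definition of $N_k(S)$. They are disjoint, so their lengths sum to at most $4|S|$. Each such window $W$ contributes at most $(2k+1)|W|$ integers.
\end{proof}

Let $\Flt=\Cor\cup\Mis$, and note that $\Flt\subseteq\Bad$.

\begin{lemma}[Unanimity]
\label{lem:unanimity}
Let $W\subseteq[1,R]$ be a window that is not $\Flt$-dense. If $W$ is strictly contained in a marked window, then it fires for all parties. Otherwise it fires for none.
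\end{lemma}

\begin{proof}
Each Bob receives fewer than a quarter of the signals of $W$ incorrectly.

In the first case, $W$ lies in one half of a maximal marked window. Alice sends the same nonzero signal throughout $W$, and every party sees it in more than $3/4$ of the epochs.

In the second case, every marked window that meets $W$ is contained in $W$. Alice sends equally many $1$s and $2$s in each maximal marked window, and $0$s elsewhere. So she sends each nonzero signal in at most half of the epochs of $W$, and every party sees it in fewer than $3/4$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tech}(1)]
Let $Z=N_{16}(\Bad)$, so that $|Z|\le132|\Bad|$. We claim that every deleted record has its stamp in $Z$. Suppose $W$ fires for some party. If $W$ is $\Flt$-dense, then it is $\Bad$-dense, and the deleted stamps are within $16|W|$ of it. Otherwise Lemma~\ref{lem:unanimity} places $W$ inside a marked window $V$. The predecessor of $V$ is $\Bad$-dense, since alarms occur only in bad epochs, and the deleted stamps are within $16|V|$ of that predecessor. This proves the claim.

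If all epochs lie in $Z$, there is nothing more to prove. Otherwise let $t$ be the last epoch outside $Z$. It is not bad, so at its verification stage the two logs of every channel are equal. By the claim, they contain a record for every epoch outside $Z$. The record with stamp $t$ is never deleted, and hence neither are those beneath it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tech}(2)]
By Lemma~\ref{lem:cover}, it suffices to show $\Bad\subseteq N_{64}(\Flt)$. Corrupted epochs lie in $\Flt$, so let $t$ be inconsistent. Consider the logs at its verification stage. Let $u$ be the smallest stamp at which the two logs of some channel differ, meaning that only one has a record with stamp $u$ or that the two such records are unequal. Put $d=t-u+1$. It is enough to find an $\Flt$-dense window of length at least $d/64$ that ends in $[u,t]$.

\medskip
\noindent\emph{How the difference arose.}
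We first find an $\Flt$-dense window $W$, ending at some $v\in[u,t]$, such that $v-u+1\le16|W|$ and all epochs in $(v,t]$ are inconsistent.

Suppose some party has deleted its record $u$. Let $W$ be a window that made it do so, and let $v$ be the last epoch of $W$. Another party still has its record $u$, so $W$ did not fire for that party. By Lemma~\ref{lem:unanimity}, $W$ is $\Flt$-dense. Throughout $(v,t]$ one party has stamp $u$ and another lacks it, so Alice differs from some Bob.

Suppose instead that all parties have their records $u$. Then the logs up to stamp $u$ have not changed since epoch $u$, so all epochs in $[u,t]$ are inconsistent. By the minimality of $u$ and Lemma~\ref{lem:equal}, all parties began epoch $u$ in their correct states at the same round of $\Pi$. They nevertheless produced different records, so epoch $u$ is corrupted. Take $W=\{u\}$ and $v=u$.

\medskip
\noindent\emph{Why the difference survived.}
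If $d<8$, then $W$ is long enough. Otherwise let $\ell$ be the power of two with $8\ell\le d<16\ell$. If $t-v<5\ell$, then $16|W|\ge d-(t-v)>3d/8$, and again $W$ is long enough.

So assume $t-v\ge5\ell$. Let $a$ be the least multiple of $2\ell$ with $a\ge v$. The windows
\[
U=(a,\,a+2\ell]\qquad\text{and}\qquad U'=(a+2\ell,\,a+3\ell]
\]
lie in $(v,t)$, and both have length at least $\ell>d/16$. Suppose neither is $\Flt$-dense. Every epoch of $U$ is inconsistent, so every epoch of $U\setminus\Flt$ has an alarm. Hence $(a+2\ell,a+4\ell]$ is marked. Its first half $U'$ then fires for all parties, by Lemma~\ref{lem:unanimity}. Since $a+3\ell-16\ell<t-d<u$, nobody has a record with stamp $u$ after this rollback, which contradicts the choice of $u$. Therefore $U$ or $U'$ is the required window.
\end{proof}

\subsection{Bounding the Number of Misses}

The vectors hashed in a phase depend on its seed, but only through the alarms. To make this precise, condition on all earlier seeds. For $a\in\{0,1\}^\lambda$, let \emph{run $a$} be the execution of the phase in which Alice's alarms are dictated by $a$. Checksums serve only to decide alarms. Hence the signals, rollbacks, transcripts and vectors $z_t$ of run $a$ do not depend on the new seed, or on what the Bobs decode it to. The real execution is run $a$ for the real alarm string $a$.

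A \emph{collision} occurs in epoch $t$ if the two ends of some channel have equal digests $H_t$ but different vectors $z_t$.

\begin{lemma}[Digests Identify Logs]
\label{lem:digest}
With probability at least $1-\delta/2$, no collision occurs. Moreover, suppose no collision occurs before the phase of epoch $t$, and the two ends of a channel have the same seed and the same $z_t$. Then their logs are equal at the verification stage of epoch $t$.
\end{lemma}

\begin{proof}
In a collision, both ends use Alice's seed $s$, and $A_s$ maps the nonzero difference of their vectors to zero. For a fixed epoch, channel and run, this has probability at most $2^{1-h}$ by Lemma~\ref{lem:matrix}. A union bound gives $R\,m\,2^\lambda\,2^{1-h}\le2^{3\lambda+1-h}\le\delta/2$.

For the second part, use induction on $t$. The seed and $z_t$ determine the records of the current phase and the digest $H_p$, which includes $p$. If $p=0$, there are no other records. Otherwise both ends had the same seed in epoch $p$, and also the same $z_p$, since there was no collision. By induction their logs were equal in epoch $p$. These logs are exactly the remaining records.
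\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tech}(3)]
Call a phase \emph{regular} if no collision occurs before it and its seed message suffers at most $\lambda$ flips on every channel. The earlier seeds determine whether a phase is regular. For a regular phase $\phi$ with $\mu$ misses and $b$ bad epochs, put $Y_\phi=2^{1032\mu-b}$. For any other phase, put $Y_\phi=1$. We show that $Y_\phi$ has expectation at most $1$, conditioned on the earlier seeds.

In a regular phase all parties hold the same seed. So the bad epochs and misses of run $a$ depend only on $a$; let $b(a)$ and $\mu(a)$ be their numbers. Whether the $k$-th epoch is bad depends only on $a_1,\dots,a_{k-1}$. Call $a$ \emph{admissible} if it has alarms only in bad epochs of run $a$, as the real alarm string does. If we generate a string by tossing a fair coin in each bad epoch and writing $0$ elsewhere, each admissible $a$ appears with probability $2^{-b(a)}$. Thus
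\[
\sum_{a\text{ admissible}}2^{-b(a)}=1 .
\]

For each miss $t$ of run $a$, Lemma~\ref{lem:digest} gives a channel whose ends have different vectors $z_t$. For $a$ to be the real alarm string, the $c$ checksum rows of epoch $t$ must vanish on their difference. Different epochs use different rows. By Lemma~\ref{lem:matrix},
\[
\Pr[\text{the real alarm string is }a]\le\min\{1,\,2^{1-c\mu(a)}\}\le2^{-1032\mu(a)} .
\]
Multiplying by $2^{1032\mu(a)-b(a)}$ and summing over admissible $a$ bounds the conditional expectation of $Y_\phi$ by $1$.

It follows that $\mathbb{E}\big[\prod_\phi Y_\phi\big]\le1$. By Markov's inequality, $\prod_\phi Y_\phi\le2^{\lambda+1}$ except with probability $2^{-\lambda-1}\le\delta/2$. Except with a further probability $\delta/2$, there is no collision. In that case every phase that is not regular consists of corrupted epochs and has no misses. Hence $2^{1032|\Mis|-|\Bad|}\le\prod_\phi Y_\phi\le2^{\lambda+1}$.
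\end{proof}

\section{Subroutines for Shared Randomness}
\label{sec:random}

\noindent\textbf{Biased Randomness.}
We use the powering construction of Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP92} for the small-bias spaces of Naor and Naor~\cite{NN93}.

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
We have $w\le4hn$, so $hw\le4h^22^\lambda\le2^h$. View $s$ as a pair $(\alpha,\beta)$ of elements of $\F_{2^{2h}}$. Number the entries of the matrix from $0$ to $hw-1$, and let entry $e$ be the inner product $\langle\alpha^e,\beta\rangle$ of bit vectors. It can be computed with $O(h)=O(\lambda)$ bits of memory.

For nonempty $K\subseteq[1,g]$, the sum $S_K=\sum_{k\in K}(A_sy_k)_{i_k}$ is the sum of a nonempty set of distinct entries. So $S_K=\langle Q_K(\alpha),\beta\rangle$ for a nonzero polynomial $Q_K$ of degree less than $hw$, and
\[
\mathbb{E}\big[(-1)^{S_K}\big]=\Pr[Q_K(\alpha)=0]\le hw/2^{2h}\le2^{-h}.
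\]
With $S_\emptyset=0$, the probability in the lemma equals $2^{-g}\sum_{K\subseteq[1,g]}\mathbb{E}[(-1)^{S_K}]$. This is at most $2^{-g}+2^{-h}\le2^{1-g}$, since $g\le h$.
\end{proof}

\noindent\textbf{Robust Transmission.}
Justesen codes~\cite{Jus72} encode $k$ bits into $O(k)$ bits with minimum distance $\Omega(k)$. Their encoder evaluates a polynomial and multiplies field elements, using $O(k)$ bits of memory.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Pad the seed with zeroes to a length $O(\lambda)$ for which the minimum distance exceeds $2\lambda$. The decoder tries the seeds one at a time and outputs one whose codeword is nearest to the received word.
\end{proof}

Like the theorem of~\cite{CLPS19}, Theorem~\ref{th:main} makes no claim about running time. The analysis is unchanged for any other decoder that corrects $\lambda$ flips within the memory bound.

\end{document}
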